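\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[body={147mm,225mm},footskip=9mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{trm}{Theorem}[section]
\newtheorem{lem}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[trm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathscr B}
\newcommand{\kk}{\mathbf k}
\newcommand{\zz}{\mathbf 0}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
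\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[A Non-Locally Perturbed Fokker-Planck Equation]{Spectrum and Decay Rates of a Non-Locally Perturbed Fokker-Planck Equation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
St\"urzer and Arnold proved that the Fokker-Planck operator on $\R^d$, perturbed by a convolution with a massless kernel, has compact resolvent and spectrum $-\N_0$ in an exponentially weighted $L^2$-space. They also found its eigenspaces and spectral projections, and showed that the semigroup decays like $\e^{-kt}$ on the functions whose moments of order less than $k$ vanish. We give a short proof of this theorem, for all dimensions at once. After division by the Fourier transform of the steady state, the semigroup acts by dilations. One Gaussian bound then yields both compactness and decay, and the spectral projections are the terms of a Taylor series. No prior knowledge of the unperturbed operator is needed, and one of the three original conditions on the kernel turns out to be superfluous.
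\end{abstract}

\subjclass[2020]{35P05, 35Q84, 35B40, 47D06}
\keywords{Fokker-Planck operator, convolution perturbation, Paley-Wiener theorem, spectral projection, exponential decay}

\maketitle

\section{Introduction}\label{sec1}

The subject of this note is the initial value problem
\begin{subequations}\label{fp}
\begin{align}
 \partial_t f&=Lf+\Theta f,\qquad Lf:=\nabla\cdot(\nabla f+xf),\qquad \Theta f:=\theta*f,\\
 f|_{t=0}&=\varphi,
\end{align}
\end{subequations}
for $t\ge0$ and $x\in\R^d$. The kernel $\theta$ is a distribution of total mass zero; the precise conditions are given in Section \ref{sec2}. St\"urzer and Arnold \cite{SA} proposed \eqref{fp} as a model for the Wigner-Fokker-Planck equation, in which the external potential enters through a convolution, cf.~\cite{AGGMMS}.

The operator $L$ is self-adjoint in $L^2(1/\mu)$, where $\mu(x):=\exp(-|x|^2/2)$, but even translations are unbounded there. For this reason the problem is posed in a space $\E$ with an exponential weight. The main result of \cite{SA} (Theorem 3.19 for $d=1$, Theorem 4.6 for general $d$; we use the numbering of the arXiv version) says that in $\E$ the perturbation changes neither the spectrum nor the decay rates of $L$, however large it is.

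The proof in \cite{SA} has three stages. It starts from the self-adjoint theory in $L^2(1/\mu)$. This is carried over to $\E$ by means of a Poincar\'e inequality, a resolvent estimate, a compact embedding of weighted Sobolev spaces, and an extension of the spectral projections. Finally $\Theta$ is included with the help of ladder operators and a similarity transformation, and the decay rates come from the Hille-Yosida theorem. The case $d\ge2$ is given in outline. The extension to other diffusion and drift matrices in \cite[Section 4]{AAS} passes through the same three stages. An abstract method for the second stage is developed in \cite{GMM}.

\medskip
Here we treat $L+\Theta$ directly. Let $f_\zz$ be the steady state, whose Fourier transform is explicit. In terms of $\tilde f:=\hat f/\hat f_\zz$ the evolution is the dilation $\tilde f(\xi)\mapsto\tilde f(\e^{-t}\xi)$. All we need to know about the weights that arise is the elementary bound
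\[
 \Big|\frac{\hat f_\zz(\xi)}{\hat f_\zz(r\xi)}\Big|\le K\exp\Big(-\frac{1-r}4|\Re\xi|^2\Big),\qquad 0\le r\le1.
\]
Compactness then follows by dominated convergence, decay by Taylor's formula, and the spectrum by Euler's identity for homogeneous polynomials. The only outside results used are the Paley-Wiener theorem and two textbook facts from operator theory, all stated below. Since no similarity transformation occurs, the hypothesis that makes it bounded in \cite{SA} can be dropped.

Several ingredients are known. The description of $\E$ by analytic functions, the formula for $\hat f_\zz$, and the substitution $\tilde f=\hat f/\hat f_\zz$ are taken from \cite{SA}, where the last one serves to compute the resolvent for $d=1$ (Appendix B). For $\theta=0$, decay is deduced from the Fourier representation of the semigroup and vanishing moments by Gallay and Wayne \cite[Appendix A]{GW}, and in \cite[Proposition 2.17]{SA}. Our formula for the semigroup is the one familiar from generalized Mehler semigroups \cite{BRS}. That the drift alone determines the eigenvalues was shown for Ornstein-Uhlenbeck operators by Metafune, Pallara and Priola \cite{MPP}, and for their L\'evy counterparts by Sarkar \cite{Sar}, both in $L^p$-spaces of the invariant measure. Reading off a spectrum from Taylor coefficients at a fixed point goes back to Koenigs, and is standard for compact composition operators \cite{CS}. The contribution of this note is the observation that the above bound lets these ideas work for the perturbed operator in $\E$, and so replaces all three stages.

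\medskip
Section \ref{sec2} introduces the space and proves the bound. In Section \ref{sec3} we derive the properties of the semigroup and its generator, which are collected in Theorem \ref{main}. Section \ref{sec4} compares the hypotheses with those of \cite{SA}. The Appendix shows that the test functions form a core.

\section{The Perturbed Operator in Fourier Variables}\label{sec2}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$- and $\ell^\infty$-norms, and $\xi\cdot\eta:=\sum_j\xi_j\eta_j$ also for complex vectors. For a multi-index $\kk\in\N_0^d$, $|\kk|$ is its order and $D^\kk$ the corresponding derivative. The Fourier transform is $\hat f(\xi):=\int f(x)\e^{-\ii x\cdot\xi}\dd x$. For an operator $A$ we set $R_A(\zeta):=(\zeta-A)^{-1}$ and $M(A):=\bigcup_{n}\ker A^n$. The spectral projection of an isolated point of $\sigma(A)$ is $\frac1{2\pi\ii}\oint R_A(\zeta)\dd\zeta$, taken over a small circle around that point. Constants $C$ may change from line to line, and never depend on $f$, $\xi$ or $t$.

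\medskip
Fix $\beta>0$. As in \cite[Sections 2 and 4]{SA}, let $\E:=L^2(\R^d;\omega\dd x)$, with norm $\|\cdot\|_\omega$, and
\[
 \omega(x):=\sum_{j=1}^d\cosh\beta x_j,\qquad B:=\{b\in\R^d:|b|_1<\beta/2\},\qquad\Omega:=\R^d+\ii B.
\]
The tube $\Omega$ is convex and contains $0$. The Paley-Wiener theorem \cite[Chapter III, Theorem 2.3]{SW} states that a function $F$ is analytic in $\Omega$ with
\begin{equation}\label{hardy}
 \sup_{b\in B}\|F(\cdot+\ii b)\|_{L^2(\R^d)}<\infty
\end{equation}
iff $F=\hat f$ for some $f$ with $\sup_{b\in B}\|\e^{b\cdot x}f\|_{L^2(\R^d)}<\infty$. By Plancherel's identity the two suprema differ by the factor $(2\pi)^{d/2}$.

\begin{lem}\label{space}
\begin{enumerate}
\item The Fourier transform is a bijection from $\E$ onto the analytic functions in $\Omega$ that satisfy \eqref{hardy}. The norm $\nn f:=\sup_{b\in B}\|\hat f(\cdot+\ii b)\|_{L^2(\R^d)}$ is equivalent to $\|f\|_\omega$.
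\item For $0<r<1$ and $\kk\in\N_0^d$ we have $|D^\kk\hat f(\xi)|\le C(r,\kk)\nn f$ for all $f\in\E$ and $\xi\in r\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\in B$ we have $\e^{2b\cdot x}\le\e^{\beta|x|_\infty}\le2\omega(x)$. Conversely, let $b$ tend to the $2d$ vertices of $B$ and apply Fatou's lemma. Together this gives
\[
 \tfrac1d\|f\|_\omega^2\le\sup_{b\in B}\|\e^{b\cdot x}f\|^2_{L^2}\le2\|f\|_\omega^2,
\]
and (i) follows. For (ii), the Cauchy-Schwarz inequality yields
\[
 |D^\kk\hat f(\xi)|\le\int|x^\kk|\,\e^{r\beta|x|_\infty/2}|f|\dd x\le\sqrt2\,\big\|x^\kk\e^{-(1-r)\beta|x|_\infty/2}\big\|_{L^2}\|f\|_\omega.\qedhere
\]
\end{proof}

In particular $f\mapsto D^\kk\hat f(\xi)$ is a bounded functional on $\E$ for every $\xi\in\Omega$. Hence the spaces
\begin{equation}\label{Ek}
 \E_k:=\Big\{f\in\E:\int x^\kk f\dd x=0\text{ for }|\kk|<k\Big\}=\big\{f\in\E:D^\kk\hat f(0)=0\text{ for }|\kk|<k\big\},
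\end{equation}
with $k\in\N_0$, are closed. From now on the following is assumed.

\medskip
\noindent\textbf{(C) Conditions on the kernel:} $\theta$ is a tempered distribution such that
\begin{enumerate}
\item $\hat\theta$ extends to a bounded analytic function in $\Omega$,
\item $\hat\theta(0)=0$.
\end{enumerate}

\medskip
By Lemma \ref{space} (i), the convolution $\Theta$, given by $\widehat{\Theta f}=\hat\theta\hat f$, is bounded in $\E$. We let $\LL$ be the operator $L$, acting in the sense of distributions, on the domain $D(\LL):=\{f\in\E:Lf\in\E\}$. This is the same operator as in \cite{SA}:

\begin{lem}\label{core}
$\LL$ is the closure of $L|_{C_0^\infty(\R^d)}$ in $\E$.
\end{lem}

The lemma is not used in Sections \ref{sec2} and \ref{sec3}, and we prove it in the Appendix.

\medskip
There is a constant $c$ with $|\hat\theta(\xi)|\le c|\xi|$ in $\Omega$. Near the origin this follows from (C)(ii), and elsewhere from (C)(i). Therefore
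\begin{equation}\label{F0}
 F(\xi):=\exp\Big(-\frac{\xi\cdot\xi}2+\int_0^1\frac{\hat\theta(s\xi)}s\dd s\Big)
\end{equation}
is analytic in $\Omega$. It has no zeros, and $F(0)=1$. The next estimate is the basis of everything that follows.

\begin{lem}\label{key}
There is a constant $K$ such that
\begin{equation}\label{gauss}
 \Big|\frac{F(\xi)}{F(r\xi)}\Big|\le K\exp\Big(-\frac{1-r}4|\Re\xi|^2\Big),\qquad\xi\in\Omega,\quad0\le r\le1.
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=\eta+\ii b$ with $\eta\in\R^d$ and $b\in B$, so that $|b|\le\beta/2$. The logarithm of the left hand side equals
\[
 -\frac{1-r^2}2\big(|\eta|^2-|b|^2\big)+\Re\int_r^1\frac{\hat\theta(s\xi)}s\dd s
 \le-\frac{1-r}2|\eta|^2+\frac{\beta^2}8+(1-r)\,c\Big(|\eta|+\frac\beta2\Big).
\]
Now use $c|\eta|\le|\eta|^2/4+c^2$.
\end{proof}

Taking $r=0$, we see that $F$ times any polynomial satisfies \eqref{hardy}. So we can define $f_\kk\in\E$ by
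\begin{equation}\label{fk}
 \hat f_\kk(\xi):=(\ii\xi)^\kk F(\xi),\qquad\text{that is,}\qquad\hat f_\zz=F,\quad f_\kk=D^\kk f_\zz.
\end{equation}
For $f\in\E$ we set $\tilde f:=\hat f/F$. This function is analytic in $\Omega$ and vanishes at $0$ to the same order as $\hat f$.

\begin{lem}\label{euler}
Let $f,g\in\E$. Then $f\in D(\LL)$ and $(\LL+\Theta)f=g$ hold iff $\tilde g=-\xi\cdot\nabla\tilde f$ in $\Omega$.
\end{lem}

\begin{proof}
Since $\xi\cdot\nabla[\hat\theta(s\xi)]/s=\partial_s[\hat\theta(s\xi)]$ and $\hat\theta(0)=0$, we have $\xi\cdot\nabla F=(\hat\theta-\xi\cdot\xi)F$. So the Fourier transform of the tempered distribution $Lf+\Theta f$ is
\[
 (\hat\theta-\xi\cdot\xi)\hat f-\xi\cdot\nabla\hat f=-F\,\xi\cdot\nabla\tilde f.
\]
By analyticity, this equals $\hat g=F\tilde g$ on $\R^d$ iff it does so on $\Omega$. In that case $Lf=g-\Theta f\in\E$.
\end{proof}

\section{Analysis of the Semigroup and its Generator}\label{sec3}

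We abbreviate $A:=\LL+\Theta$, with $D(A)=D(\LL)$, and use the following two standard facts.
\begin{itemize}
\item[(S1)] The generator $G$ of a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ is closed and densely defined, and $R_G(1)=\int_0^\infty\e^{-t}T(t)\dd t$ in the strong sense. On a closed invariant subspace $Y$ the semigroup is generated by $G|_{D(G)\cap Y}$. See \cite[II.1.4, II.1.10, II.2.3]{EN}.
\item[(S2)] If one resolvent of a closed operator is compact, then all of them are, and the spectrum consists of isolated eigenvalues. See \cite[Theorem III.6.29]{Kato}.
\end{itemize}

Guided by Lemma \ref{euler}, we define $T(t)f$ for $f\in\E$ and $t\ge0$ by
\begin{equation}\label{T}
 \widetilde{T(t)f}(\xi):=\tilde f(\e^{-t}\xi),\qquad\text{that is,}\qquad
 \widehat{T(t)f}(\xi)=\frac{F(\xi)}{F(\e^{-t}\xi)}\,\hat f(\e^{-t}\xi).
\end{equation}
By \eqref{gauss}, the quotient is at most $K$ in modulus. Since $\e^{-t}B\subset B$, Lemma \ref{space} (i) and a change of variables show that $T(t)f\in\E$, with
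\begin{equation}\label{short}
 \nn{T(t)f}\le K\e^{dt/2}\nn f.
\end{equation}

\begin{prop}\label{gen}
$(T(t))_{t\ge0}$ is a $C_0$-semigroup in $\E$, and its generator is $A$.
\end{prop}

\begin{proof}
The semigroup law is evident from \eqref{T}. Let $f\in D(A)$ and $g:=Af$. Lemma \ref{euler} gives $\partial_t[\tilde f(\e^{-t}\xi)]=\tilde g(\e^{-t}\xi)$, and hence
\begin{equation}\label{int}
 \widehat{T(t)f}(\xi)-\hat f(\xi)=\int_0^t\widehat{T(s)g}(\xi)\dd s,\qquad\xi\in\Omega.
\end{equation}
By Minkowski's inequality and \eqref{short}, $\nn{T(t)f-f}\le Kt\,\e^{dt/2}\nn g\to0$ as $t\to0$. Since $D(A)\supset C_0^\infty(\R^d)$ is dense, \eqref{short} extends this convergence to all $f\in\E$. So the semigroup is strongly continuous; call its generator $G$.

Point evaluations of the Fourier transform are bounded functionals. Thus \eqref{int} says that $T(t)f-f=\int_0^tT(s)g\dd s$ in $\E$, and dividing by $t\to0$ yields $A\subset G$. Conversely, let $f\in D(G)$. Differentiating \eqref{T} at $t=0$ for fixed $\xi$ gives $\widetilde{Gf}=-\xi\cdot\nabla\tilde f$. So $f\in D(A)$ by Lemma \ref{euler}.
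\end{proof}

\begin{prop}\label{decay}
\begin{enumerate}
\item For each $k\in\N_0$ the space $\E_k$ is invariant under $T(t)$, and $\nn{T(t)f}\le C(k)\e^{-kt}\nn f$ for $f\in\E_k$ and $t\ge0$.
\item The operators $T(t)$, $t>0$, and $R_A(1)$ are compact.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts follow from the inequality
\begin{equation}\label{master}
 \nn{T(t)f}^2\le K^2\int_{\R^d}\exp\Big(-\frac{1-\e^{-t}}2|\eta|^2\Big)\sup_{b\in B}\big|\hat f\big(\e^{-t}(\eta+\ii b)\big)\big|^2\dd\eta,
\end{equation}
which is obtained by inserting \eqref{gauss} into \eqref{T}.

(i) A dilation preserves the order of vanishing at $0$, so $\E_k$ is invariant. For $f\in\E_k$, Taylor's formula on the segment $[0,\xi]$ and Lemma \ref{space} (ii) give
\[
 |\hat f(\xi)|\le C(k)|\xi|^k\nn f,\qquad\xi\in\tfrac12\Omega.
\]
For $t\ge\log2$ we therefore get from \eqref{master}
\[
 \nn{T(t)f}^2\le C(k)\,\e^{-2kt}\nn f^2\int_{\R^d}\e^{-|\eta|^2/4}\big(|\eta|+\beta/2\big)^{2k}\dd\eta.
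\]
For $t\le\log2$ the claim follows from \eqref{short}.

(ii) As $\E$ is a Hilbert space, it suffices to show that these operators map every weakly null sequence $(g_n)$ to a null sequence. Such a sequence is bounded. By Lemma \ref{space} (ii), the $\hat g_n$ tend to zero pointwise and have locally uniformly bounded gradients. So they tend to zero uniformly on compact subsets of $\Omega$.

Fix $t>0$ and put $f=g_n$ in \eqref{master}. The supremum tends to zero for each $\eta$, because $\e^{-t}(\eta+\ii\overline B)$ is a compact subset of $\Omega$. It is bounded uniformly in $n$ and $\eta$, by Lemma \ref{space} (ii) with $r=\e^{-t}$. Dominated convergence yields $T(t)g_n\to0$. The semigroup is bounded, by (i) with $k=0$. So (S1) and dominated convergence give
\[
 \nn{R_A(1)g_n}\le\int_0^\infty\e^{-t}\nn{T(t)g_n}\dd t\to0.\qedhere
\]
\end{proof}

We turn to the spectrum. For $j\in\N_0$ let $V_j:=\spn\{f_\kk:|\kk|=j\}$. By \eqref{fk}, $f\in V_j$ iff $\tilde f$ is a homogeneous polynomial of degree $j$. Define
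\begin{equation}\label{Pj}
 \PP_jf:=\sum_{|\kk|=j}\frac{D^\kk\tilde f(0)}{\ii^j\,\kk!}\,f_\kk,
\end{equation}
so that $\widetilde{\PP_jf}$ is the term of degree $j$ in the Taylor series of $\tilde f$ at $0$. Thus $\PP_j$ is a projection onto $V_j$, and $\PP_j\PP_k=0$ for $j\ne k$. It is bounded by Lemma \ref{space} (ii). Moreover $\E_k=\bigcap_{j<k}\ker\PP_j$, and by analyticity
\begin{equation}\label{sep}
 \PP_jf=0\ \text{ for all }j\in\N_0\quad\Longrightarrow\quad f=0.
\end{equation}

\begin{prop}\label{spec}
We have $\sigma(A)=\sigma_p(A)=-\N_0$. For each $k\in\N_0$, $M(A+k)=\ker(A+k)=V_k$, and $\PP_k$ is the spectral projection of the eigenvalue $-k$.
\end{prop}

\begin{proof}
The operator $\xi\cdot\nabla$ multiplies the term of degree $j$ of a power series by $j$. So Lemma \ref{euler} shows that $V_j\subset\ker(A+j)$, and that
\begin{equation}\label{comm}
 \PP_jAf=-j\,\PP_jf,\qquad f\in D(A).
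\end{equation}
If $(\zeta-A)^nf=0$, then $(\zeta+j)^n\PP_jf=0$ for all $j$. By \eqref{sep}, this forces $f=0$ if $\zeta\notin-\N_0$, and $f=\PP_kf\in V_k$ if $\zeta=-k$. Hence $\sigma_p(A)=-\N_0$ and $M(A+k)=\ker(A+k)=V_k$. By Proposition \ref{decay} (ii) and (S2), $\sigma(A)=\sigma_p(A)$.

Let $\Pi_k$ be the spectral projection of $-k$. For $\zeta\notin-\N_0$, \eqref{comm} implies $\PP_jR_A(\zeta)=(\zeta+j)^{-1}\PP_j$. Integration over $|\zeta+k|=\frac12$ gives $\PP_j\Pi_k=\delta_{jk}\PP_j=\PP_j\PP_k$ for all $j$. So $\Pi_k=\PP_k$, again by \eqref{sep}.
\end{proof}

Collecting these propositions, we arrive at Theorems 3.19 and 4.6 of \cite{SA}, under the weaker assumption (C).

\begin{trm}\label{main}
Let $d\in\N$ and $\beta>0$, let $\E=L^2(\omega)$ with $\omega(x)=\sum_j\cosh\beta x_j$, and let $\theta$ satisfy \textup{(C)}. Then the following holds in $\E$, for every $k\in\N_0$.
\begin{enumerate}
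\item The resolvent of $\LL+\Theta$ is compact, and $\sigma(\LL+\Theta)=\sigma_p(\LL+\Theta)=-\N_0$.
\item $M(\LL+\Theta+k)=\ker(\LL+\Theta+k)=\spn\{f_\kk:|\kk|=k\}$, where $f_\kk=D^\kk f_\zz$ and $\hat f_\zz$ is the function \eqref{F0}.
\item The spaces $\E_k$ from \eqref{Ek} are $(\LL+\Theta)$-invariant. The spectral projection of $-k$ is the operator $\PP_k$ from \eqref{Pj}, and
\[
 \ran\PP_k=\spn\{f_\kk:|\kk|=k\},\qquad\ker\PP_k=\E_{k+1}\oplus\spn\{f_\kk:|\kk|\le k-1\}.
\]
\item $(\LL+\Theta)|_{\E_k}$ generates a $C_0$-semigroup in $\E_k$, and there is a constant $C_k$ with
\[
 \big\|\e^{t(\LL+\Theta)}|_{\E_k}\big\|_{\BB(\E_k)}\le C_k\e^{-kt},\qquad t\ge0.
\]
\end{enumerate}
\end{trm}

\begin{proof}
Parts (i) and (ii) are contained in Propositions \ref{decay} (ii) and \ref{spec}, together with (S2). Part (iv) follows from Propositions \ref{gen} and \ref{decay} (i) and from (S1). So does the invariance in (iii), meaning that $D(A)\cap\E_k$ is dense in $\E_k$ and is mapped into $\E_k$ by $A$. Finally, $I-\PP_0-\dots-\PP_k$ is a projection onto $\E_{k+1}$, so that $\E=\E_{k+1}\oplus V_0\oplus\dots\oplus V_k$. The operator $\PP_k$ is the identity on $V_k$ and vanishes on the other summands. With Proposition \ref{spec} this proves (iii).
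\end{proof}

\begin{rem}
Setting $\xi=0$ in \eqref{T} shows that mass is conserved. Applying (iv) to $\varphi-\sum_{j<k}\PP_j\varphi\in\E_k$ gives, for the solution of \eqref{fp},
\[
 \Big\|f(t)-\sum_{j<k}\e^{-jt}\PP_j\varphi\Big\|_\omega\le C(k)\e^{-kt}\|\varphi\|_\omega,\qquad t\ge0.
\]
For $k=1$ this is the convergence to the steady state $\PP_0\varphi=(\int\varphi\dd x)f_\zz$. The rates are optimal, since $V_k\subset\E_k$.
\end{rem}

\section{Remarks on the Kernel and the Weight}\label{sec4}

\begin{rem}
Besides (C), it is assumed in \cite{SA} that $\Re\int_0^1\hat\theta(s\xi)s^{-1}\dd s$ is bounded in $\Omega$. This is a true restriction. For $d=1$ the kernel $\theta=\delta_1-\delta_0$, which adds Poisson jumps to the diffusion, satisfies (C) for every $\beta$. But for real $\xi\to\pm\infty$,
\[
 \Re\int_0^1\frac{\hat\theta(s\xi)}s\dd s=-\int_0^{|\xi|}\frac{1-\cos u}u\dd u\to-\infty.
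\]
Theorem \ref{main} covers this kernel, because in Lemma \ref{key} the Gaussian absorbs the integral.
\end{rem}

\begin{rem}
Section 4 of \cite{SA} defines $\E$ and $\Omega$ as we do, but the statement of Theorem 4.6 displays the weight as $\cosh\beta|x|$. For $d=1$ there is no difference. For $d\ge2$ the statement has to be read with the weight as defined. To see this, take
\[
 \hat\theta(\xi)=\frac z{z^2+\gamma^2},\qquad z:=\xi_1+\xi_2,\quad\gamma:=\frac{2\beta}3.
\]
In $\Omega$ we have $|\Im z|<\beta/2<\gamma$. So (C) holds, and $\int_0^1\hat\theta(s\xi)s^{-1}\dd s=\gamma^{-1}\arctan(z/\gamma)$ is bounded as well. But $\hat\theta\hat\mu$ has a pole at $\xi=\frac{\ii\beta}3(1,1,0,\dots,0)$, where $|\Im\xi|<\beta/2$. Hence $\Theta\mu$ lies neither in $L^2(\cosh\beta|x|)$ nor in its subspace $L^2(\cosh\beta|x|_1)$.

The theorem does hold for the weight $\cosh\beta|x|_1$ if (C) is imposed on the matching tube, with base $B=\{|b|_\infty<\beta/2\}$. In the proof of Lemma \ref{space} one replaces $|x|_\infty$ by $|x|_1$ and uses the $2^d$ vertices of this cube. Afterwards only the bound for $|b|$ changes, to $\sqrt d\,\beta/2$.
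\end{rem}

\appendix
\section{Deferred Proof}

\begin{proof}[Proof of Lemma \ref{core}]
We apply Section \ref{sec3} with $\theta=0$. Then $A=\LL$ is closed, $1\notin\sigma(\LL)$, and the eigenfunctions are $\mu_\kk:=(2\pi)^{-d/2}D^\kk\mu$. Their span $V$ consists of all products of $\mu$ with a polynomial.

The space $V$ is dense in $\E$. Indeed, if $h\in\E$ is orthogonal to $V$, then all moments of $u:=\bar h\mu\omega$ vanish. Since $\mu\omega$ is bounded, $u\in\E$. So $\hat u$ is analytic with a zero of infinite order, and $h=0$. As $V$ is spanned by eigenfunctions, $V=R_\LL(1)V$. Therefore $V$ is dense in $D(\LL)=R_\LL(1)\E$ for the graph norm.

It remains to approximate $v\in V$ by test functions. Take $\chi\in C_0^\infty(\R^d)$ with $\chi=1$ on the unit ball, and set $\chi_n(x):=\chi(x/n)$. Then
\[
 L(\chi_nv)=\chi_nLv+2\nabla\chi_n\cdot\nabla v+(\Delta\chi_n+x\cdot\nabla\chi_n)v.
\]
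The coefficients of $\nabla v$ and $v$ are uniformly bounded and vanish for $|x|<n$. Since $v$, $|\nabla v|$ and $Lv$ lie in $\E$, we obtain $\chi_nv\to v$ and $L(\chi_nv)\to Lv$ in $\E$.
\end{proof}

For $\theta=0$, the bounded projection $I-\sum_{j<k}\PP_j$ onto $\E_k$ maps $V$ onto $\spn\{\mu_\kk:|\kk|\ge k\}$. So $\E_k$ is also the closure of this span, which is how it is first introduced in \cite{SA}.

\begin{thebibliography}{99}

\bibitem{AAS} F.~Achleitner, A.~Arnold, D.~St\"urzer, \emph{Large-time behavior in non-symmetric Fokker-Planck equations}, Riv. Mat. Univ. Parma \textbf{6} (2015), 1--68.

\bibitem{AGGMMS} A.~Arnold, I.~M.~Gamba, M.~P.~Gualdani, S.~Mischler, C.~Mouhot, C.~Sparber, \emph{The Wigner-Fokker-Planck equation: stationary states and large time behavior}, Math. Models Methods Appl. Sci. \textbf{22} (2012), 1250034.

\bibitem{BRS} V.~I.~Bogachev, M.~R\"ockner, B.~Schmuland, \emph{Generalized Mehler semigroups and applications}, Probab. Theory Related Fields \textbf{105} (1996), 193--225.

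\bibitem{CS} J.~G.~Caughran, H.~J.~Schwartz, \emph{Spectra of compact composition operators}, Proc. Amer. Math. Soc. \textbf{51} (1975), 127--130.

\bibitem{EN} K.-J.~Engel, R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GW} Th.~Gallay, C.~E.~Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier-Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 209--258.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler, C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MPP} G.~Metafune, D.~Pallara, E.~Priola, \emph{Spectrum of Ornstein-Uhlenbeck operators in $L^p$ spaces with respect to invariant measures}, J. Funct. Anal. \textbf{196} (2002), 40--60.

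\bibitem{Sar} R.~Sarkar, \emph{Spectral theory for non-local Ornstein-Uhlenbeck operators}, arXiv:2502.15183.

\bibitem{SW} E.~M.~Stein, G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{SA} D.~St\"urzer, A.~Arnold, \emph{Spectral analysis and long-time behaviour of a Fokker-Planck equation with a non-local perturbation}, Rend. Lincei Mat. Appl. \textbf{25} (2014), 53--89; arXiv:1207.5686.

\end{thebibliography}

\end{document}
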